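\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\DeclareMathOperator{\ind}{ind}
\newcommand{\K}{\mathcal{K}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[Hedetniemi's conjecture for $G$-spaces]{A short proof that the topological Hedetniemi conjecture fails for $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui and Daneshpajouh proved that two free $G$-complexes of mapping index one can have a product of index zero, unless the finite group $G$ is a cyclic $p$-group or a generalized quaternion $2$-group. We give a short proof of this theorem. The complexes are $G/H\times(G*G)$ for two suitable subgroups $H$, and the topological input is that the complete bipartite graph $G*G$ is connected. We also give a short proof of the converse, and show that the same construction yields counterexamples of arbitrarily high connectivity.
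\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hedetniemi~\cite{Hed} conjectured in 1966 that a categorical product of two graphs cannot be colored with fewer colors than both of its factors need. Shitov~\cite{Shi} refuted this in 2019. Shortly before, Matsushita~\cite{Mats} and Wrochna~\cite{Wro} had derived from the conjecture a statement about equivariant maps, which has since been studied for its own sake. We first recall the terms in which it is phrased.

Let $G$ be a non-trivial finite group with identity $e$. A \emph{$G$-map} is a continuous equivariant map, and $G$ acts diagonally on products and joins. Write $E_nG$ for the join of $n+1$ copies of $G$, with the free action given by left multiplication. Thus $E_0G$ is the discrete space $G$, and $E_1G$ is the complete bipartite graph whose two sides are copies of $G$. The \emph{mapping index} $\ind X$ of a free $G$-space $X$ is the least $n\geq0$ for which there is a $G$-map $X\to E_nG$.

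\begin{conjecture}[\cite{Wro}]\label{conj:product}
For $G=\mathbb Z/2$, any two finite free $G$-simplicial complexes satisfy
\begin{equation}\label{eq:product}
\ind(\K_1\times\K_2)=\min\{\ind\K_1,\ind\K_2\}.
\end{equation}
\end{conjecture}

The inequality $\leq$ holds for every $G$, because the two projections are $G$-maps. Daneshpajouh, Karasev and Volovikov~\cite{DKV} proved the analogue of Conjecture~\ref{conj:product} for the homological index. Bui and Daneshpajouh~\cite{BD} then showed that \eqref{eq:product} fails for all groups outside the following class.

\begin{definition}[\cite{BD}]
Call $G$ \emph{nice} if it is cyclic of prime-power order, or if it is a generalized quaternion group $\langle a,b\mid a^{2m}=e,\ b^2=a^m,\ bab^{-1}=a^{-1}\rangle$ with $m\geq2$ a power of $2$.
\end{definition}

\begin{remark}\label{rem:nice}
As in both earlier proofs discussed below, the definition enters through a textbook fact: \emph{a finite $p$-group has exactly one subgroup of order $p$ if and only if it is nice}. See \cite[Theorem 12.5.2]{Hall} or \cite[Chapter 5, Theorem 4.10]{Gor}.
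\end{remark}

Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1]{BD}}]\label{thm:main}
Every group $G$ that is not nice has finite free $G$-simplicial complexes $\K_1,\K_2$ with
\[
\ind\K_1=\ind\K_2=1\qquad\text{and}\qquad\ind(\K_1\times\K_2)=0.
\]
\end{theorem}

We know of two earlier proofs. The original one constructs two $G$-posets and compares the mapping index with a combinatorial invariant, the cross-index. It then traces paths in the product poset, and returns to spaces through a homeomorphism of order complexes. The second proof, which is the closest to ours, is due to Daneshpajouh~\cite{Dan} and gives factors of any index $n$. It uses the induced spaces $G\times_HE_nH$ for two subgroups $H$. Their index is found from a lemma that induction preserves the index, proved by two applications of the equivariant extension lemma, together with the Borsuk--Ulam type theorem $\ind E_nH=n$ for the group $H$.

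We use instead the Cartesian product
\[
G/H\times E_1G.
\]
Its second projection is already the map that the definition of the index asks for, and its first factor is its set of components. So the proof needs no posets, no induced spaces, no extension of maps and no Borsuk--Ulam theorem. From~\cite{Dan} we keep the choice of the subgroups $H_1,H_2$ and the observation that $G$ acts freely on $G/H_1\times G/H_2$. Remark~\ref{rem:necessary} shows that every counterexample involves such a pair of subgroups. Making an action free by multiplying with a free space is a standard device, familiar from the Borel construction~\cite{Bor}.

Looking at components also gives a direct proof of the converse, which was obtained in~\cite{BD} by way of posets and an equivariant simplicial approximation theorem for products.

\begin{theorem}[{\cite[Theorem 2]{BD}}]\label{thm:converse}
For a nice group $G$, the product of two free $G$-simplicial complexes of index $1$ has index $1$.
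\end{theorem}

The counterexamples in \cite{BD,Dan} and in our proof of Theorem~\ref{thm:main} are all disconnected. A small change in the first factor of our product shows that the failure of \eqref{eq:product} does not depend on this. As usual, $(-1)$-connected means non-empty.

\begin{theorem}\label{thm:connected}
Let $G$ be a group that is not nice, and let $n\geq1$ and $0\leq k\leq n$. There are $(k-1)$-connected finite free $G$-simplicial complexes $\K_1,\K_2$ with $\ind\K_1=\ind\K_2=n$ and $\ind(\K_1\times\K_2)\leq2k$.
\end{theorem}

The case $k=0$ is the main theorem of~\cite{Dan}, here obtained without the induction lemma. We have not found the cases $k\geq1$ in the literature.

Section~\ref{sec:components} contains a test for index zero. In Section~\ref{sec:proofs} we prove Theorem~\ref{thm:main}, and then Theorems~\ref{thm:converse} and~\ref{thm:connected}, on which it does not depend. Section~\ref{sec:open} lists two open problems.

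\section{Components: a test for index zero}\label{sec:components}

Let $\pi_0X$ be the set of connected components of a $G$-space $X$, with its natural $G$-action. All our spaces are simplicial complexes or products of them, so their components are open. The following observation is the topological form of \cite[Propositions 1 and 2]{BD}; for $G=\mathbb Z/2$ see also~\cite{STZ}.

\begin{proposition}\label{prop:zero}
A free $G$-space $X$ with open components has index $0$ if and only if $G$ acts freely on $\pi_0X$.
\end{proposition}

\begin{proof}
A $G$-map $X\to G$ takes a single value $c$ on a component $C$. If $gC=C$, then $gc=c$, so $g=e$. Conversely, if the action on $\pi_0X$ is free, pick one component $C$ from each orbit and send all of $gC$ to $g$. This map is well defined by freeness, and it is equivariant and locally constant.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

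We begin with the subgroups. The next lemma is a reformulation of \cite[Lemma 1]{Dan}.

\begin{lemma}\label{lem:subgroups}
If $G$ is not nice, it has two non-conjugate subgroups of prime order.
\end{lemma}

\begin{proof}
Suppose all subgroups of prime order are conjugate. They then have the same order $p$, so $G$ is a $p$-group by Cauchy's theorem. Its center is non-trivial, and hence contains a subgroup of order $p$. This subgroup has no other conjugate, so it is the only subgroup of order $p$. By Remark~\ref{rem:nice}, $G$ is nice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take subgroups $H_1,H_2$ as in Lemma~\ref{lem:subgroups} and put
\[
\K_i=G/H_i\times E_1G\qquad(i=1,2).
\]
This is a finite graph, made of one copy of $E_1G$ for each left coset of $H_i$, and $G$ acts on it simplicially. The projection $\K_i\to E_1G$ is a $G$-map, so $\K_i$ is free and $\ind\K_i\leq1$. Since $E_1G$ is connected, we have, as $G$-sets,
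\[
\pi_0\K_i=G/H_i\qquad\text{and}\qquad\pi_0(\K_1\times\K_2)=G/H_1\times G/H_2.
\]
The action on $G/H_i$ is not free, since $H_i$ fixes the coset $H_i$. The action on $G/H_1\times G/H_2$ is free, since the stabilizer of $(aH_1,bH_2)$ is $aH_1a^{-1}\cap bH_2b^{-1}$, and two different subgroups of prime order intersect trivially. By Proposition~\ref{prop:zero}, $\ind\K_i=1$ and $\ind(\K_1\times\K_2)=0$.
\end{proof}

\begin{remark}\label{rem:necessary}
Lemma~\ref{lem:subgroups} cannot be bypassed. Let $\K_1,\K_2$ be any pair satisfying the conclusion of Theorem~\ref{thm:main}. By Proposition~\ref{prop:zero}, some component $C_i$ of $\K_i$ is preserved by a subgroup $H_i$ of prime order. If $H_1=gH_2g^{-1}$, then $H_1$ preserves the component $C_1\times gC_2$ of the product, contradicting the same proposition. So $H_1$ and $H_2$ are not conjugate.

In particular, it is not enough that the subgroups be distinct, which is all that the arXiv version of \cite[Lemma 1]{BD} requires. The components of the two posets built there form the $G$-sets $G/H_1$ and $G/H_2$. That construction therefore works for non-conjugate subgroups, but not, for instance, for two subgroups of order $2$ in the symmetric group $S_3$.
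\end{remark}

We turn to the converse. As in \cite[Lemma 2]{BD}, the point is that the non-trivial subgroups of a nice group have a non-trivial intersection.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Remark~\ref{rem:nice}, $G$ has a single subgroup $Z$ of prime order, so every non-trivial subgroup contains $Z$. Let $\ind\K_1=\ind\K_2=1$. By Proposition~\ref{prop:zero}, $\K_i$ has a component $C_i$ with non-trivial stabilizer. Then $Z$ preserves $C_1$ and $C_2$, and hence the component $C_1\times C_2$. Thus $\ind(\K_1\times\K_2)\neq0$, and the projection to $\K_1$ shows that this index is at most $1$.
\end{proof}

For Theorem~\ref{thm:connected}, and only there, we need three standard facts.
\begin{itemize}
\item[(a)] A join of $m+1$ non-empty finite sets is $(m-1)$-connected \cite[Section 4.4]{Mat}.
\item[(b)] A finite free $G$-simplicial complex has index at most its dimension \cite[Proposition 6.2.4]{Mat}.
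\item[(c)] (Dold's theorem.) For a non-trivial finite group $H$, there is no $H$-map from an $m$-connected $H$-space to a finite free $H$-simplicial complex of dimension at most $m$ \cite[Theorem 6.2.6]{Mat}.
\end{itemize}
We regard a product of two finite $G$-simplicial complexes as a $G$-simplicial complex by barycentrically subdividing its cells $\sigma\times\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Take $H_1,H_2$ as before. Let $Y_i$ be the join of $k+1$ copies of $G/H_i$, and put
\[
\K_i=Y_i\times E_nG.
\]
By (a), $\K_i$ is $(k-1)$-connected. The projection to $E_nG$ shows that $\K_i$ is free and that $\ind\K_i\leq n$. Let $y$ be a vertex of $Y_i$ fixed by $H_i$. A $G$-map $\K_i\to E_{n-1}G$ would restrict on $\{y\}\times E_nG$ to an $H_i$-map $E_nG\to E_{n-1}G$, contrary to (a) and (c). Hence $\ind\K_i=n$.

An element of $G$ that fixes a point of $Y_i$ fixes each of its join coordinates of non-zero weight, and so fixes a point of $G/H_i$. As $G/H_1\times G/H_2$ is free, so is $Y_1\times Y_2$. This complex has dimension $2k$, and $\K_1\times\K_2$ projects onto it. Now (b) gives $\ind(\K_1\times\K_2)\leq2k$.
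\end{proof}

\section{Open Problems}\label{sec:open}

By Dold's theorem, a product of two $(k-1)$-connected free $G$-complexes has index at least $k$. Theorem~\ref{thm:connected} leaves a factor of two between the bounds.

\begin{question}
Fix $k\geq1$ and a group $G$ that is not nice. For large $n$, what is the least index of a product of two $(k-1)$-connected finite free $G$-simplicial complexes of index $n$?
\end{question}

Our construction starts from two non-free $G$-spaces whose product is free. A nice group has no such pair, because its unique subgroup of prime order fixes a point in every non-free $G$-space. The following problem, which contains Conjecture~\ref{conj:product}, therefore calls for a different idea.

\begin{question}[\cite{BD,Dan}]
Does \eqref{eq:product} hold for every nice group? If not, does its left side at least tend to infinity with its right side?
\end{question}

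\end{document}
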